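\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\W}{\mathcal W}
\newcommand{\Pat}{\mathcal P}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[The commutator ideal of the Toeplitz algebra]
{The Commutator Ideal of the Toeplitz Algebra on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas proved that the kernel of the symbol map on the Toeplitz algebra of the circle is the commutator ideal. In several variables the kernel has been identified only as the semicommutator ideal, because the Douglas--Rudin theorem is not available. We show that, on the Hardy space of a bounded symmetric domain, the two ideals coincide if and only if the domain is a product of balls. For such products, which include the polydisc, we prove a Douglas--Rudin theorem in the Hankel norm. For every other domain, a Kakeya-type construction yields an arc of characters that do not factor through the symbol map. We also show that the projections onto model spaces generate the semicommutator ideal only for the disc.
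\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded symmetric domain in its circled realization. Let $X$ be its Shilov boundary, and let $\sigma$ be the probability measure on $X$ invariant under the linear automorphisms of $D$. The Hardy space $H^2$ is the closure of the holomorphic polynomials in $L^2=L^2(X,\sigma)$, and $P$ is the orthogonal projection onto $H^2$. We write $H^\infty=H^2\cap L^\infty$. Its unimodular elements are the \emph{inner functions}.

The irreducible domains of rank one are the balls. We call $D$ a \emph{product of balls} if all its irreducible factors have rank one. The ball and the polydisc are examples.

For $f\in L^\infty$, let $M_f$ be multiplication by $f$. The Toeplitz and Hankel operators with symbol $f$ are
\[
T_f=PM_f|_{H^2},\qquad H_f=(I-P)M_f|_{H^2}.
\]
We shall compare the following algebra and closed two-sided ideals.
\begin{itemize}
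\item $\mathbf T$ is the $C^*$-algebra generated by all $T_f$, $f\in L^\infty$.
\item $\mathbf S$, the semicommutator ideal of $\mathbf T$, is generated by all $T_{gf}-T_gT_f=H_{\bar g}^*H_f$.
\item $\mathbf Q$, the commutator ideal, is generated by all $[A,B]=AB-BA$ with $A,B\in\mathbf T$.
\item $\mathbf A$ is generated by all $[T_g^*,T_g]$ with $g\in H^\infty$.
\item $\mathbf M$ is generated by the projections $I-T_uT_u^*$ onto the model spaces $H^2\ominus uH^2$, with $u$ inner.
\end{itemize}
It is immediate that
\[
\mathbf M\subset\mathbf A\subset\mathbf Q\subset\mathbf S.
\]

On the circle, Douglas \cite[Theorem 7.11]{Douglas} proved that $T_f\mapsto f$ extends to a $*$-homomorphism of $\mathbf T$ onto $L^\infty$, the \emph{symbol map}, with kernel $\mathbf Q$. In fact all four ideals coincide there. This follows from the theorem of Douglas and Rudin \cite{DR} that every unimodular function is a uniform limit of quotients of inner functions.

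Davie and Jewell \cite{DJ} constructed the symbol map for the ball. It exists for every bounded symmetric domain; see Prunaru \cite[Section 3]{Prunaru}. Its kernel is identified in these papers as $\mathbf S$. Prunaru shows that the commutator and semicommutator ideals agree in the smaller algebra generated by continuous symbols, whose structure was determined by Upmeier \cite{Upmeier}. He also observes that $\mathbf Q=\mathbf S$ whenever $H^\infty$ separates the characters of $L^\infty$. However, Range \cite{Range} proved that this separation fails on the polydisc, and the Douglas--Rudin theorem fails on the ball as well \cite{RudinCBMS}. More recently, Javed and Maji \cite{JM} recovered the symbol map of the polydisc from the Berezin transform. Their concluding section points out that $\mathbf S=\mathbf Q$ and $\mathbf S=\mathbf M$ hold in one variable, where the Douglas--Rudin theorem is available. To our knowledge, the following questions have not been answered for any domain of dimension greater than one.

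\medskip
\textbf{Question 1.}
\[
\text{\emph{Is $\mathbf Q=\mathbf S$?}}
\]
Equivalently, does every character of $\mathbf T$ factor through the symbol map?

\medskip
\textbf{Question 2.}
\[
\text{\emph{Is $\mathbf M=\mathbf S$?}}
\]

For comparison, the commutator ideal on the Bergman space is the whole Toeplitz algebra, by Su\'arez \cite{Suarez} for the disc and Le \cite{Le} for the ball. We answer both questions for all bounded symmetric domains.

\begin{theorem}\label{thm:main1}
We have $\mathbf Q=\mathbf S$ if and only if $D$ is a product of balls. More precisely:
\begin{enumerate}
\item If $D$ is a product of balls, then $\mathbf S$ is generated by the projections $I-JJ^*$, where $J$ runs over the isometries in $\mathbf T$.
\item Otherwise, there are distinct characters $m_0,m_1$ of $L^\infty$ and a $*$-homomorphism $\Psi$ of $\mathbf T$ onto $C[0,1]$ such that
\[
\Psi(T_f)(t)=(1-t)\,m_0(f)+t\,m_1(f),\qquad f\in L^\infty,\quad 0\le t\le1.
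\]
\end{enumerate}
\end{theorem}

The formula in (2) is the one found by Gohberg and Krupnik \cite{GK} for piecewise continuous symbols on the circle, where $m_0$ and $m_1$ are the one-sided limits at a point. Here it holds for all bounded symbols at once. Part (1) follows from a substitute for the Douglas--Rudin theorem.

\begin{theorem}\label{thm:main2}
Let $D$ be a product of balls, $f\in L^\infty$ and $\varepsilon>0$. There is a unimodular $a\in L^\infty$ with
\[
\|H_a\|<\varepsilon,\qquad \|H_{fa}\|<\varepsilon.
\]
If $D$ is a ball, $a$ can be chosen so that $H_a$ and $H_{fa}$ are also compact.
\end{theorem}

The last assertion is a version for the sphere of Axler's theorem \cite{Axler} that every bounded function on the circle is multiplied into $H^\infty+C$ by a Blaschke product. In several variables, holomorphic symbols alone do not suffice.

\begin{theorem}\label{thm:main3}
If $\dim D\ge2$, then $\mathbf A\ne\mathbf S$. Hence $\mathbf M=\mathbf S$ if and only if $D$ is the disc.
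\end{theorem}

Kakeya sets entered multiplier theory with Fefferman's work \cite{Fefferman}, which B\'ekoll\'e and Bonami \cite{BB} applied to the Szeg\H o projection of the tube over the light cone. Those arguments produce one badly behaved function. To obtain a character, we must control every bounded function simultaneously.

In Section 2 we use the $L^4$ boundedness of $P$ to construct cutoff functions that almost commute with $P$, and we deduce Theorems \ref{thm:main2} and \ref{thm:main1}(1). In Section 3 we restrict symbols on a domain of higher rank to a family of lines or Heisenberg groups. In Section 4 we show that every simple function looks two-valued on pieces of suitable members of this family, which proves Theorem \ref{thm:main1}(2). Section 5 proves Theorem \ref{thm:main3}. Throughout, $\chi_E$ is the characteristic function of $E$.

\section{Almost holomorphic unimodular functions}

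In this section $D$ is a product of balls. Then $P$ is bounded on $L^4$, by \cite[Section 6.3]{RudinBall} and Fubini's theorem. If $D$ is a ball, $H_q$ is compact for every continuous $q$ \cite{Coburn}. We often use
\begin{equation}\label{leibniz}
\begin{gathered}
H_{fg}=H_fT_g+(I-P)M_fH_g,\\
\|H_{fg}\|\le\|H_f\|\,\|g\|_\infty+\|f\|_\infty\|H_g\|.
\end{gathered}
\end{equation}
The same inequality holds for essential norms.

\begin{lemma}\label{inner}
For $q\in C(X)$ and $\varepsilon>0$ there is an inner function $w$ with $\|H_{qw}\|<\varepsilon$.
\end{lemma}

\begin{proof}
A ball carries a nonconstant inner function $u$ \cite{Aleksandrov,Low}. Testing on reproducing kernels shows that $T_u^{*k}\to0$ strongly. Since $H_q$ is compact, $\|H_{qu^k}\|=\|H_qT_u^k\|\to0$.

On a product of balls, let $u$ be the tensor product of such functions. If $q$ is an elementary tensor, \eqref{leibniz} gives $\|H_{qu^k}\|\to0$. These tensors span a dense subspace of $C(X)$.
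\end{proof}

The next proof uses Rubio de Francia's construction of weights \cite{RdF}. Taking the logarithm of a weight to obtain a slowly varying function is familiar from \cite{CR}.

\begin{lemma}\label{cutoff}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\sigma(E)<\delta$ and $\eta>0$, then there is a continuous $\psi:X\to[0,1]$ with
\[
\int\psi\,d\sigma<\varepsilon,\qquad \|H_\psi\|<\varepsilon,\qquad \|(1-\psi)\chi_E\|_2<\eta.
\]
\end{lemma}

\begin{proof}
Let $C\ge1$ be the norm of $P$ on $L^4$. We claim that for each $w\ge0$ with $\|w\|_2=1$ there is $w'\ge0$ with $\|w'\|_2=1$ and
\begin{equation}\label{twoweight}
\int|P\xi|^2w\,d\sigma\le C^2\int|\xi|^2w'\,d\sigma,\qquad \xi\in L^4.
\end{equation}
Consider the convex set of finite sums $h=\sum|\xi_i|^2$ with $\xi_i\in L^4$ and $\sum\int|P\xi_i|^2w\,d\sigma=1$. The Cauchy--Schwarz and Marcinkiewicz--Zygmund inequalities give
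\[
1\le\Bigl\|\sum|P\xi_i|^2\Bigr\|_2\le C^2\|h\|_2.
\]
Let $h_0$ be the element of least norm in the $L^2$ closure of this set, and put $w'=h_0/\|h_0\|_2$. Then $\int hw'\,d\sigma\ge\|h_0\|_2\ge C^{-2}$ for every $h$ in the set. This proves \eqref{twoweight} by homogeneity.

We may assume $\sigma(E)>0$. Put $w_0=\sigma(E)^{-1/2}\chi_E$, $w_{j+1}=w_j'$ and $W=1+\sum_{j\ge0}2^{-j}w_j$. Then $\|W\|_2\le3$ and
\[
\int|P\xi|^2W\,d\sigma\le2C^2\int|\xi|^2W\,d\sigma,\qquad\xi\in L^4.
\]
For $A_j=\{4^j\le W<4^{j+1}\}$ this gives $\|\chi_{A_i}P\chi_{A_j}\|\le3C\,2^{j-i}$ on $L^2$. Since $P$ is self-adjoint, we obtain
\[
\|\chi_{A_i}P\chi_{A_j}\|\le3C\,2^{-|i-j|}.
\]
For a positive integer $L$, set $\psi_0=\sum_{j\ge0}\min(j/L,1)\chi_{A_j}$. Summing over the diagonals of the block matrix of $[P,M_{\psi_0}]$ yields
\[
\|H_{\psi_0}\|\le\|[P,M_{\psi_0}]\|\le\frac{3C}{L}\sum_{d\in\mathbb Z}|d|\,2^{-|d|}=\frac{12C}{L}.
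\]
Also $\int\psi_0\,d\sigma\le3/L$, and $\psi_0=1$ on $E$ if $\sigma(E)<16^{-L}$. Take $L>12C/\varepsilon$ and $\delta=16^{-L}$.

The product of the unitary groups acts transitively on $X$, and its action commutes with $P$. Convolve $\psi_0$ with a nonnegative continuous approximate identity on this group. This preserves the integral, does not increase the Hankel norm, and gives a continuous $\psi$ with $\|\psi-\psi_0\|_2<\eta$.
\end{proof}

\begin{lemma}\label{step}
For each $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. If $g\in L^\infty$, $\|g\|_2<\delta$ and $\eta>0$, then there are a unimodular $v$ and $h\in L^\infty$ with
\[
\|v-1\|_2<\varepsilon,\quad\|H_v\|<\varepsilon,\quad\|H_h\|<\varepsilon,\quad
\|h\|_\infty\le2\|g\|_\infty,\quad\|gv-h\|_2<\eta.
\]
If $D$ is a ball, $H_v$ and $H_h$ are compact.
\end{lemma}

\begin{proof}
Put $\rho=1-\varepsilon^2/8$ and $\varepsilon_0=\varepsilon^2(1-\rho)^2/8$. Let $\delta_0$ correspond to $\varepsilon_0$ in Lemma \ref{cutoff}, and let $\delta=\varepsilon\sqrt{\delta_0}/2$. Then $E=\{|g|>\varepsilon/2\}$ satisfies $\sigma(E)<\delta_0$.

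Write $M=\|g\|_\infty$ and fix $\eta'>0$. Take $\psi$ from Lemma \ref{cutoff} for $\varepsilon_0,E,\eta'$. Choose $q\in C(X)$ with $\|q\|_\infty\le M$ and $\|q-g\chi_E\|_2<\eta'$. Choose an inner $w$ with $\|H_{qw}\|<\varepsilon/2$, and set
\[
r=\rho(1-\psi),\qquad
v=\frac{w+r}{1+rw}=\sum_{j\ge0}(-1)^j\bigl(r^jw^{j+1}+r^{j+1}w^j\bigr).
\]
Then $|v|=1$. By \eqref{leibniz}, $\|H_{r^j}\|\le j\rho^j\varepsilon_0$, so $\|H_v\|\le2\varepsilon_0(1-\rho)^{-2}<\varepsilon$.

Replacing $w$ by $\lambda w$, $|\lambda|=1$, does not affect these bounds. The mean of $v$ over $\lambda$ is $r$, so the mean of $\|v-1\|_2^2$ is $2\int(1-r)\,d\sigma<\varepsilon^2$. We may therefore assume $\|v-1\|_2<\varepsilon$.

Choose $q'\in C(X)$ with $\|q'\|_\infty\le\min(M,\varepsilon/2)$ and $\|q'-gv\chi_{X\setminus E}\|_2<\eta'$. Put $h=qw+q'$. Then $\|H_h\|<\varepsilon$ and $\|h\|_\infty\le2M$. Since $|v-w|\le2(1-\psi)/(1-\rho)$,
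\[
\|gv-h\|_2\le\Bigl(\frac{2M}{1-\rho}+2\Bigr)\eta',
\]
which is less than $\eta$ for small $\eta'$. The compactness assertion holds because $r,q,q'$ are continuous and the series for $v$ converges uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
Assume $\|f\|_\infty\le1$ and $\varepsilon<1$. For $k\ge1$, let $\delta_k\le2^{-k}$ correspond to $\varepsilon_k=20^{-k}\varepsilon$ in Lemma \ref{step}. Choose $q\in C(X)$ with $\|q\|_\infty\le1$ and $\|f-q\|_2<\delta_1$, and an inner $v_0$ with $\|H_{qv_0}\|<\varepsilon/2$. Put $h_0=qv_0$ and $g_0=fv_0-h_0$.

Inductively, apply Lemma \ref{step} to $g_{k-1}$, with $\varepsilon_k$ and $\eta=\delta_{k+1}$, to obtain $v_k$ and $h_k$. Put $g_k=g_{k-1}v_k-h_k$. Then
\[
\|g_k\|_2<\delta_{k+1},\qquad \|g_k\|_\infty\le2\cdot3^k,\qquad \|h_k\|_\infty\le2\cdot3^k.
\]
Since $\sum\|v_j-1\|_2<\infty$, each product $a_k=\prod_{j>k}v_j$ converges in $L^2$ to a unimodular function. The Hankel operators of the partial products converge strongly, so \eqref{leibniz} gives $\|H_{a_k}\|\le20^{-k}\varepsilon/19$.

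Let $a=v_0a_0$. Then $\|H_a\|<\varepsilon$, and by induction
\[
fa=\sum_{k=0}^nh_ka_k+g_na_n.
\]
Thus $fa=\sum_kh_ka_k$ in $L^2$. Moreover,
\[
\sum_{k\ge0}\|H_{h_ka_k}\|\le\frac\varepsilon2+\frac\varepsilon{19}+\frac{2\varepsilon}{19}\sum_{k\ge0}\Bigl(\frac3{20}\Bigr)^k<\varepsilon.
\]
Testing on polynomials shows that $H_{fa}=\sum_kH_{h_ka_k}$. Hence $\|H_{fa}\|<\varepsilon$.

Suppose $D$ is a ball. Since $a_k=v_{k+1}\cdots v_na_n$, the essential norm of $H_{a_k}$ is at most $\|H_{a_n}\|$ for every $n>k$. So $H_{a_k}$ is compact. It follows that $H_a$, each $H_{h_ka_k}$, and $H_{fa}$ are compact.\qed

\subsection{Proof of Theorem \ref{thm:main1}(1)}
Let $f,g\in L^\infty$ and $0<\varepsilon<1$, and take $a$ from Theorem \ref{thm:main2}. The operator $T_a^*T_a=I-H_a^*H_a$ is invertible, so $J=T_a(T_a^*T_a)^{-1/2}$ is an isometry in $\mathbf T$. By \eqref{leibniz},
\[
\|H_fJ\|\le\frac{(1+\|f\|_\infty)\,\varepsilon}{\sqrt{1-\varepsilon^2}}.
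\]
Hence $H_{\bar g}^*H_f$ is a norm limit of operators $H_{\bar g}^*H_f(I-JJ^*)$. Conversely, every isometry $J\in\mathbf T$ satisfies $I-JJ^*=[J^*,J]\in\mathbf Q\subset\mathbf S$. These projections therefore generate $\mathbf S$, and $\mathbf Q=\mathbf S$.\qed

\section{Siegel domains and Heisenberg fibers}

In Sections 3 and 4, $D$ is not a product of balls. We first recall its unbounded realization; see \cite[Chapter V]{Satake}, and \cite{FK} for Jordan algebras.

There is a Euclidean Jordan algebra $U$, with unit $e$, trace inner product and open cone $\Omega$, together with a finite-dimensional complex Hilbert space $V$ (possibly zero) and a unital Jordan homomorphism $R:U\to\operatorname{Herm}(V)$, such that the Cayley transform maps $D$ onto
\[
\{(\zeta,v)\in U_{\mathbb C}\times V:\Imm\zeta-\Phi(v,v)\in\Omega\}.
\]
Here $\Phi$ is defined by $\langle\lambda,\Phi(v,v')\rangle=\langle R(\lambda)v,v'\rangle$ for $\lambda\in U$, with the trace form extended bilinearly. The simple ideals of $U$ correspond to the irreducible factors of $D$ and have the same ranks. The points $(x+i\Phi(v,v),v)$ form the group $N=U\times V$, with
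\[
(x,v)(x',v')=(x+x'+2\Imm\Phi(v,v'),\,v+v').
\]
Lebesgue measure is invariant under left and right translations.

The Cayley transform identifies $N$ with a subset of $X$ of full measure. It induces a unitary weighted composition operator $L^2(X)\to L^2(N)$ carrying $H^2$ onto the Hardy space $H^2(N)$ \cite{Koranyi}. We may thus regard $\mathbf T$ as acting on $H^2(N)$.

Let $\hat\xi(\lambda,v)$ be the Fourier transform of $\xi\in L^2(N)$ in $x$. By the Paley--Wiener theorem \cite{KS,OV}, $\xi\in H^2(N)$ if and only if $\hat\xi(\lambda,\cdot)=0$ for almost every $\lambda\notin\Omega$ and
\begin{equation}\label{PW}
v\longmapsto e^{\langle R(\lambda)v,v\rangle}\hat\xi(\lambda,v)\quad\text{is entire for almost every }\lambda\in\Omega.
\end{equation}

For $a\in\Omega$, let $Q_ax=2a(ax)-a^2x$ and $\alpha_a(x,v)=(Q_ax,R(a)v)$. We have $Q_a\Omega=\Omega$ and $R(Q_ax)=R(a)R(x)R(a)$. So $\alpha_a$ is an automorphism of $N$ which, like every left translation, extends to an affine automorphism of the domain. Composing the symbols with such a map replaces a tuple of Toeplitz operators by a unitarily equivalent tuple.

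Some simple ideal of $U$ has rank at least two. Hence there are orthogonal primitive idempotents $c,c'$ and an element $w$ with
\[
cw=c'w=\tfrac12w,\qquad w^2=c+c'.
\]
Let $U=\R c\oplus U_{1/2}\oplus U_0$ be the Peirce decomposition for $c$. Write $V=V_1\oplus V_0$, where $V_1=R(c)V$ and $V_0=\ker R(c)$. The operators in $R(U_{1/2})$ map $V_1$ into $V_0$ and $V_0$ into $V_1$. Those in $R(U_0)$ vanish on $V_1$. Put
\[
N_1=\R c\times V_1,\qquad N_0=(U_{1/2}\oplus U_0)\times V_0.
\]
The coordinate projection $\pi:N\to N_1$ is a homomorphism with kernel $N_0$. The group $N_1$ is a Heisenberg group, or $\R$ if $V_1=0$. Its Hardy space $H^2(N_1)$ is given by \eqref{PW} with the cone $(0,\infty)c$. We write its points as $b=(t,v_1)\in\R^m$, where $m=1+2\dim V_1$.

\begin{lemma}\label{tensor}
The operators $T_{F\circ\pi}$, $F\in L^\infty(N_1)$, are simultaneously unitarily equivalent to $T_F\otimes I$, where $T_F$ acts on $H^2(N_1)$.
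\end{lemma}

\begin{proof}
Write $\lambda=sc+\lambda_{1/2}+\lambda_0$, and let $\Omega_0$ be the cone of $U_0$. By the Schur complement decomposition \cite[Section VI.3]{FK}, $\lambda\in\Omega$ if and only if $\lambda_0\in\Omega_0$ and $s>s_0$, where $s_0c=Q_{\lambda_{1/2}}\lambda_0^{-1}$ and the inverse is taken in $U_0$.

For $\lambda_0\in\Omega_0$, put $A=R(\lambda_0)|_{V_0}$ and $B=R(\lambda_{1/2})$. Then $A$ is positive definite and $BA^{-1}B=s_0I$ on $V_1$. Therefore
\[
\langle R(\lambda)v,v\rangle=(s-s_0)|v_1|^2+|A^{1/2}v_0+A^{-1/2}Bv_1|^2.
\]
For each $(\lambda_{1/2},\lambda_0)$, substitute $s'=s-s_0$ and $v_0'=A^{1/2}v_0+A^{-1/2}Bv_1$, with the Jacobian factor that makes the substitution unitary. The first change is multiplication by $e^{-is_0t}$, and the second leaves $(t,v_1)$ fixed. Both commute with multiplication by $F(t,v_1)$.

By \eqref{PW}, these substitutions carry $H^2(N)$ onto
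\[
H^2(N_1)\otimes L^2(U_{1/2}\times\Omega_0)\otimes\mathcal F,
\]
where $\mathcal F$ consists of the functions in $L^2(V_0)$ that equal $e^{-|v_0'|^2}$ times an entire function.
\end{proof}

For $-1<\theta<1$ we have $e+\theta w\in\Omega$. For $n\in N_0$, define the \emph{fiber} $\gamma_{\theta,n}:N_1\to N$ by
\begin{equation}\label{fiber}
\gamma_{\theta,n}(b)=n\cdot\alpha_{e+\theta w}(b)
=n\cdot\bigl(t(c+\theta w+\theta^2c'),\ v_1+\theta R(w)v_1\bigr).
\end{equation}
Note that $\pi(\gamma_{\theta,n}(b))=b$. The next result is an almost everywhere counterpart of Upmeier's boundary representations for continuous symbols \cite{Upmeier}.

\begin{proposition}\label{restrict}
Let $f_1,\dots,f_k$ be bounded Borel functions on $N$, and let $\W$ be a polynomial in $k$ noncommuting variables. For each $\theta$ and almost every $n\in N_0$, the fiber $\gamma=\gamma_{\theta,n}$ satisfies
\begin{equation}\label{normineq}
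\|\W(T_{f_1\circ\gamma},\dots,T_{f_k\circ\gamma})\|\le\|\W(T_{f_1},\dots,T_{f_k})\|.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=\alpha_{e+\theta w}$ and $\delta_s=\alpha_{c+s(e-c)}$. Then $\delta_sg\to\pi g$ for $g\in N$ as $s\downarrow0$. At first let $n$ range over all of $N$. Right translation is continuous in $L^1_{\rm loc}(N)$, so
\[
f_j(n\,\alpha(\delta_sg))\longrightarrow f_j(n\,\alpha(\pi g))\quad\text{in }L^1_{\rm loc}(dn\,dg).
\]
Along a sequence of values of $s$, for almost every $n$ the convergence holds for almost every $g$. The corresponding Toeplitz operators then converge strongly. Before the limit, the value of $\W$ on them has norm $\|\W(T_{f_1},\dots,T_{f_k})\|$. Lower semicontinuity of the norm and Lemma \ref{tensor} give \eqref{normineq} for the map $b\mapsto n\alpha(b)$, for almost every $n\in N$.

Finally, $(n_0,b_0)\mapsto n_0\alpha(b_0)$ is a diffeomorphism of $N_0\times N_1$ onto $N$. Changing $b_0$ only translates the symbols on $N_1$. Fubini's theorem completes the proof.
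\end{proof}

\begin{lemma}\label{coordinates}
There are smooth global coordinates $(b,y,z)\in\R^m\times\R^m\times\R^l$ on $N$, with constant Jacobian, in which the fibers are
\[
\gamma_{\theta,y,z}(b)=\bigl(b,\ y+\theta b,\ Z(b,\theta,y,z)\bigr).
\]
Here $(y,z)$ are linear coordinates of $n\in N_0$, the map $Z$ is polynomial, and $z\mapsto Z(b,\theta,y,z)$ is a measure-preserving bijection.
\end{lemma}

\begin{proof}
Take $b=\pi(x,v)$ and
\[
y(x,v)=\Bigl(\tfrac12\langle x,w\rangle-\Imm\langle R(w)v_0,v_1\rangle,\ R(w)v_0\Bigr)\in\R\times V_1.
\]
On $N_0$ this map is linear and onto. Complete it to linear coordinates $(y,z)$ on $N_0$, and extend $z$ linearly by $z=0$ on $N_1$. The map $(b,y,z)$ differs from a linear isomorphism by a shear of Jacobian one.

Let $n=(x',v_0)$ and $b=(t,v_1)$. We have $\langle w,w\rangle=2$, $R(w)^2v_1=v_1$ and $R(w)v_0\perp R(w)v_1$. Thus the $U$-component $x$ of \eqref{fiber} satisfies
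\[
\tfrac12\langle x,w\rangle=\tfrac12\langle x',w\rangle+\theta t+\Imm\langle R(w)v_0,v_1\rangle,
\]
and $R(w)$ maps the $V_0$-component to $R(w)v_0+\theta v_1$. Hence $y(\gamma_{\theta,n}(b))=y(n)+\theta b$.

For fixed $\theta$ and $b$, the map $n\mapsto\gamma_{\theta,n}(b)$ translates $v_0$ and adds an affine function of $v_0$ to $x'$. So $(y,z)\mapsto(y+\theta b,Z)$ is affine with determinant one. The same is then true of $z\mapsto Z$.
\end{proof}

\section{A Kakeya-type set and two-valued patterns}

We use the coordinates of Lemma \ref{coordinates}, write $|\cdot|$ for Lebesgue measure, and put $\II=[0,1]^m$. The first lemma is a version of the classical Perron tree. It gives a family of lines that is compressed over one interval and spread out elsewhere.

\begin{lemma}\label{perron}
For each $\varepsilon>0$ there are a random point $(\vartheta,u)\in[0,1]\times[-1,1]$ with absolutely continuous law and a Borel set $E\subset[0,1]\times\R$, with vertical sections $E_x$, such that:
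\begin{enumerate}
\item for $x\in[0,1]$, we have $|E_x|\le\varepsilon$ and $\mathbb P(u+\vartheta x\in E_x)\ge1/3$;
\item for $x\notin[0,1]$, the density of $u+\vartheta x$ is at most $1/\dist(x,[0,1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an even integer $k\ge6/\varepsilon$, and let $\vartheta$ be uniform on $[0,1]$. Its binary digits define a symmetric random walk $S_j$ with $S_0=1/2$ and steps $\pm1/k$, stopped at $0$ or $1$. Choose $n$ with $\mathbb P(S_n=0)=\mathbb P(S_n=1)\ge1/3$. Regarding $S_n$ as a function on $[0,1]$, put
\[
A(\theta)=\int_0^\theta S_n,\qquad u=-A(\vartheta)+s,
\]
where $s$ is independent of $\vartheta$ and uniform on $[0,2^{-n}/k]$. For $x\notin[0,1]$, the derivative $x-S_n$ of $\theta x-A(\theta)$ has constant sign and modulus at least $\dist(x,[0,1])$. This gives (2).

For $x\in[0,1]$, put $x'=\lfloor kx\rfloor/k$. Consider the maximal dyadic intervals $J$, of any generation $j\le n$, on which $S_j=x'$. Their total length is at least $1/3$, since all walks ending at one of the two endpoints visit $x'$. Let $\theta_J$ be the left endpoint of $J$. The increment $S_{i+1}-S_i$ has mean zero on each dyadic interval of generation $i$, so
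\[
\Bigl|\int_{\theta_J}^\theta(S_n-x')\Bigr|\le\sum_{i\ge j}\frac{2^{-i-1}}k=\frac{|J|}k,\qquad\theta\in J.
\]
When $\vartheta\in J$, the number $u+\vartheta x$ therefore lies in the interval of radius $3|J|/k$ about $\theta_Jx-A(\theta_J)$. Let $E_x$ be the union of these intervals.
\end{proof}

A \emph{rational slab} is a set $\Sigma=\{b:0\le\ell(b)\le1\}$, where $\ell(b)=\langle\omega,b\rangle+\tau$ has rational coefficients and $\omega\ne0$. A \emph{datum} consists of such an $\ell$, a bit $\beta\in\{0,1\}$, a rational center $(\theta_0,y_0,z_0)$ and a rational $\rho>0$, with $[\theta_0,\theta_0+\rho]\subset(-1,1)$.

Given a datum and $\varepsilon>0$, take $(\vartheta,u)$ and $E$ from Lemma \ref{perron}. Let $\xi$ and $\zeta$ be uniform in the unit balls of $\omega^\perp$ and $\R^l$, independent of each other and of $(\vartheta,u)$. Define a random fiber $\gamma=\gamma_{\theta,y,z}$ by
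\[
\theta=\theta_0+\rho\vartheta,\qquad
y=y_0+\rho\Bigl((u+\tau\vartheta)\frac{\omega}{|\omega|^2}+\xi\Bigr),\qquad
z=z_0+\rho\zeta.
\]
The law of $(\theta,y,z)$ is absolutely continuous, and
\[
\langle\omega,(y+\theta b)-(y_0+\theta_0b)\rangle=\rho\,(u+\vartheta\ell(b)).
\]
For $b\in\Sigma$, the point $\gamma(b)$ thus belongs with probability at least $1/3$ to
\[
\mathcal E=\bigl\{(b,y',z'):\bigl(\ell(b),\ \rho^{-1}\langle\omega,y'-y_0-\theta_0b\rangle\bigr)\in E\bigr\}.
\]
For $b\notin\Sigma$, the law of $\gamma(b)$ in the slice $\{b\}\times\R^{m+l}$ has density at most
\begin{equation}\label{density}
\frac{C_\ell\,\rho^{-m-l}}{\dist(\ell(b),[0,1])},
\end{equation}
where $C_\ell$ does not depend on $\varepsilon$, $\rho$ or the center. Indeed, Lemma \ref{perron}(2) bounds the density of the $\omega$-component of $y+\theta b$. Given $(\vartheta,u)$, its $\omega^\perp$-component is uniform in a ball of radius $\rho$. Given $(\vartheta,u,\xi)$, the last coordinate is a measure-preserving image of $z$.

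We now construct a single set that is adapted to all data. Enumerate the data, with bits $\beta_j$, and choose $\varepsilon_1,\varepsilon_2,\dots$ successively. Write $\gamma_j$ and $\mathcal E_j$ for the resulting fibers and sets. Let $\nu_j$ be the law of $\gamma_j(b)$ when $b$ is independent and uniform on $\II$, and let $\nu_0$ be a probability measure equivalent to Lebesgue measure on $N$. All these measures are absolutely continuous. For a fixed datum, $\mathcal E$ meets each bounded set in measure $O(\varepsilon)$. We can therefore arrange that
\[
\nu_i(\mathcal E_j)\le2^{-j},\qquad0\le i<j.
\]
Almost every point lies in only finitely many $\mathcal E_j$. Define
\[
K=\bigcup_{j:\,\beta_j=1}\Bigl(\mathcal E_j\setminus\bigcup_{i>j}\mathcal E_i\Bigr).
\]
If $B\subset\II$ lies in the slab of the $j$th datum, then
\begin{equation}\label{success}
\mathbb E\,\bigl|\{b\in B:\chi_K(\gamma_j(b))=\beta_j\}\bigr|\ge\tfrac13|B|-2^{-j}.
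\end{equation}

Fix a finite Borel partition of $N$ into sets of positive measure that refines $\{K,N\setminus K\}$ modulo null sets. We view it as a coloring $\kappa:N\to\mathcal C=\mathcal C_0\sqcup\mathcal C_1$, where $\chi_K=\beta$ on the classes with colors in $\mathcal C_\beta$.

A \emph{pattern} is a measurable map $\II\to\mathcal C$, modulo null sets. Patterns form a separable metric space with $d(p,q)=|\{p\ne q\}|$. Let $\Pat$ be the support of the image of Lebesgue measure under
\[
(\theta,y,z)\longmapsto\kappa\circ\gamma_{\theta,y,z}|_{\II}.
\]
Almost every fiber has its pattern in $\Pat$. Conversely, every neighborhood of a point of $\Pat$ contains the patterns of a set of fibers of positive measure. For $p\in\Pat$, a measurable set $A$ and $\delta>0$, put
\[
\Pat(p,A,\delta)=\{q\in\Pat:|\{q\ne p\}\setminus A|<\delta\}.
\]
If $q\in\Pat(p,A,\delta)$ and $B\subset A$, then $\Pat(q,B,\delta')\subset\Pat(p,A,\delta)$ for all small $\delta'$.

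\begin{lemma}\label{slab}
Let $p\in\Pat$, $\beta\in\{0,1\}$ and $\delta>0$. Let $\Sigma$ be a rational slab and $B\subset\Sigma\cap\II$ a measurable set. Then some $q\in\Pat(p,\Sigma,\delta)$ satisfies $|B\cap q^{-1}(\mathcal C_\beta)|\ge|B|/4$.
\end{lemma}

\begin{proof}
Assume $|B|>0$. By the Lebesgue density theorem and Fubini's theorem, almost every fiber $\gamma^*$ has the following property: for almost every $b\in\II$, the point $\gamma^*(b)$ is a density point of its own color class within the slice $\{b\}\times\R^{m+l}$. Choose such a fiber with $d(\kappa\circ\gamma^*,p)<\delta/2$.

Take a sequence of data with a fixed $\ell$ defining $\Sigma$, with bit $\beta$, with $\rho\to0$, and with centers within $\rho$ of the parameters of $\gamma^*$. Their indices $j$ tend to infinity. The random point $\gamma_j(b)$ lies within $O(\rho)$ of $\gamma^*(b)$. By \eqref{density} and the choice of $\gamma^*$,
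\[
\mathbb P\bigl(\kappa(\gamma_j(b))\ne\kappa(\gamma^*(b))\bigr)\longrightarrow0
\quad\text{for almost every }b\in\II\setminus\Sigma.
\]
The pattern $q_j=\kappa\circ\gamma_j|_{\II}$ belongs to $\Pat$ almost surely. Dominated convergence and Markov's inequality now show that $q_j\in\Pat(p,\Sigma,\delta)$ with probability tending to one.

The variable $|B\cap q_j^{-1}(\mathcal C_\beta)|$ is at most $|B|$. By \eqref{success}, it is at least $|B|/4$ with probability at least $1/9-o(1)$. For large $j$, both events occur together with positive probability.
\end{proof}

To pass from slabs to arbitrary sets, we use Falconer's Nikodym set \cite{Falconer}: \emph{there is a null set $\mathcal N\subset\R^m$ such that every $b\notin\mathcal N$ lies on a hyperplane contained in $\mathcal N\cup\{b\}$.} For $m=1$ this is trivial.

\begin{lemma}\label{rewrite}
Let $p\in\Pat$, $\beta\in\{0,1\}$ and $\delta>0$, and let $A\subset\II$ have positive measure. Then some $q\in\Pat(p,A,\delta)$ satisfies $|A\cap q^{-1}(\mathcal C_\beta)|\ge|A|/10$.
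\end{lemma}

\begin{proof}
Choose an open set $O\supset A\cup\mathcal N$ with $|O\setminus A|<\delta/2$. For $b\in A\setminus\mathcal N$, the hyperplane through $b$ misses the compact set $\II\setminus O$. So $b$ is interior to a rational slab $\Sigma$ with $\Sigma\cap\II\subset O$. Finitely many such slabs $\Sigma_1,\dots,\Sigma_s$ cover at least half of $A$. Put
\[
B_i=(A\cap\Sigma_i)\setminus\bigcup_{j>i}\Sigma_j.
\]
Starting from $p$, apply Lemma \ref{slab} to $(\Sigma_1,B_1),\dots,(\Sigma_s,B_s)$ in turn, each time with tolerance $\delta'$. The sets $B_1,\dots,B_{i-1}$ lie outside $\Sigma_i$. Hence the final pattern $q$ satisfies
\[
|\{q\ne p\}\setminus A|<\delta/2+s\delta',\qquad
|A\cap q^{-1}(\mathcal C_\beta)|\ge|A|/8-s\delta'.
\]
Take $\delta'$ small.
\end{proof}

Lemma \ref{rewrite} controls only the bit $\beta$, and only on a fraction of $A$. A minimality argument lets us prescribe the colors themselves on nearly all of a suitable set.

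\begin{proposition}\label{free}
There is a set $\mathcal C'\subset\mathcal C$, meeting both $\mathcal C_0$ and $\mathcal C_1$, with the following property. For each $\varepsilon>0$ there is $A\subset\II$ of positive measure such that, for every measurable $h:A\to\mathcal C'$, some $q\in\Pat$ satisfies
\[
|\{b\in A:q(b)\ne h(b)\}|\le\varepsilon|A|.
\]
\end{proposition}

\begin{proof}
Call a set $\mathcal C'$ of colors \emph{$\eta$-sufficient} if there are $p\in\Pat$, $A\subset\II$ of positive measure and $\delta>0$ such that
\begin{equation}\label{sufficient}
|A\setminus q^{-1}(\mathcal C')|\le\eta|A|\quad\text{for every }q\in\Pat(p,A,\delta).
\end{equation}
The full set $\mathcal C$ is $\eta$-sufficient for every $\eta>0$. Choose a minimal set $\mathcal C'$ with this property. By Lemma \ref{rewrite}, it meets both $\mathcal C_0$ and $\mathcal C_1$. By minimality, there is $\eta_0>0$ such that none of the sets $\mathcal C'\setminus\{i\}$, $i\in\mathcal C'$, is $\eta_0$-sufficient.

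Put $\varepsilon'=\varepsilon/\#\mathcal C$ and $\eta=\eta_0\varepsilon'/4$, and take $(p,A,\delta)$ satisfying \eqref{sufficient}. Given $h$, choose $q\in\Pat(p,A,\delta)$ for which $|A\cap\{q=h\}|$ is within $\eta|A|$ of its supremum over $\Pat(p,A,\delta)$. It suffices to show that, for each $i\in\mathcal C'$, the set
\[
B=\{b\in A:h(b)=i,\ q(b)\ne i\}
\]
has measure at most $\varepsilon'|A|$.

Suppose not. Choose $\delta'<\eta|A|$ with $\Pat(q,B,\delta')\subset\Pat(p,A,\delta)$. Since $\mathcal C'\setminus\{i\}$ is not $\eta_0$-sufficient, some $q'\in\Pat(q,B,\delta')$ takes values outside $\mathcal C'\setminus\{i\}$ on a subset of $B$ of measure greater than $\eta_0|B|>4\eta|A|$. By \eqref{sufficient}, $q'=i$ on a subset of $B$ of measure greater than $3\eta|A|$.

Now $q\ne h$ throughout $B$, and outside $B$ the patterns $q$ and $q'$ differ on a set of measure less than $\delta'$. So passing from $q$ to $q'$ increases the agreement with $h$ by more than $2\eta|A|$. This contradicts the choice of $q$.
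\end{proof}

Choose $i_0\in\mathcal C'\cap\mathcal C_0$ and $i_1\in\mathcal C'\cap\mathcal C_1$. If $f$ is constant on each color class, write $f(i)$ for its value on class $i$, and put $f[t]=(1-t)f(i_0)+tf(i_1)$.

\begin{proposition}\label{arc}
If $f_1,\dots,f_k$ are constant on each color class and $\W$ is a polynomial in $k$ noncommuting variables, then
\[
\max_{0\le t\le1}|\W(f_1[t],\dots,f_k[t])|\le\|\W(T_{f_1},\dots,T_{f_k})\|.
\]
\end{proposition}

\begin{proof}
First choose $G\subset N_1$ such that $T_{\chi_G}$ has spectrum $[0,1]$. If $m=1$, take $G=(0,\infty)$ and use the Hartman--Wintner theorem \cite[Chapter 7]{Douglas}. If $m>1$, take $G=\{|v_1|<1\}$. By \eqref{PW}, $T_{\chi_G}$ is then a direct integral over the frequencies $s>0$. At frequency $s$ it has the eigenvector $e^{-s|v_1|^2}$, with eigenvalue
\[
\int_{|v_1|<1}e^{-2s|v_1|^2}dv_1\Big/\int_{V_1}e^{-2s|v_1|^2}dv_1.
\]
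This depends continuously on $s$ and takes every value in $(0,1)$.

Let $h_G$ equal $i_1$ on $G$ and $i_0$ elsewhere. By a \emph{similarity} of $N_1$ we mean a left translation composed with a dilation $(t,v_1)\mapsto(r^2t,rv_1)$. Similarities preserve $H^2(N_1)$ and have constant Jacobian. Let $B$ be a closed ball about the origin in the Kor\'anyi metric of $N_1$ (an interval if $m=1$), and let $\varepsilon>0$.

Take $A$ from Proposition \ref{free}, and an open $O\supset A$ with $|O\setminus A|<\varepsilon|A|$. By the Vitali covering theorem for doubling spaces, there are similarities $\phi_n$ such that the balls $\phi_n(B)$ are disjoint, lie in $O$, and cover almost all of $A$. Put $h=h_G\circ\phi_n^{-1}$ on $A\cap\phi_n(B)$, and take $q$ from Proposition \ref{free}.

The fibers $\gamma$ with $d(\kappa\circ\gamma,q)<\varepsilon|A|$ form a set of positive measure. By Proposition \ref{restrict}, one of them satisfies \eqref{normineq}. For this fiber,
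\[
\sum_n\bigl|\{b\in\phi_n(B):\kappa(\gamma(b))\ne h_G(\phi_n^{-1}b)\}\bigr|
\le3\varepsilon|A|\le3\varepsilon\sum_n|\phi_n(B)|.
\]
Hence, for some $n$, we have $\kappa\circ\gamma\circ\phi_n=h_G$ on $B$ outside a set of measure at most $3\varepsilon|B|$. Inequality \eqref{normineq} remains true with $\gamma\circ\phi_n$ in place of $\gamma$.

Let $B$ increase to $N_1$ and let $\varepsilon|B|\to0$. The symbols $f_j\circ\gamma\circ\phi_n$ converge, boundedly and locally in measure, to
\[
F_j=f_j(i_0)(1-\chi_G)+f_j(i_1)\chi_G.
\]
Their Toeplitz operators converge strongly, so
\[
\|\W(T_{F_1},\dots,T_{F_k})\|\le\|\W(T_{f_1},\dots,T_{f_k})\|.
\]
By the spectral theorem for $T_{\chi_G}$, the left side is the stated maximum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}(2)}
The partitions considered above are directed by refinement modulo null sets. For each partition, choose two characters of $L^\infty$ that take the value $1$ on the characteristic functions of the classes $i_0$ and $i_1$, respectively. The character space is compact, so this net of pairs has a cluster point $(m_0,m_1)$. We have $m_0(\chi_K)=0$ and $m_1(\chi_K)=1$.

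Put $m_t=(1-t)m_0+tm_1$. Any finite family of simple functions is constant on the classes of all sufficiently fine partitions. Proposition \ref{arc} therefore gives
\[
\max_{0\le t\le1}|\W(m_t(f_1),\dots,m_t(f_k))|\le\|\W(T_{f_1},\dots,T_{f_k})\|
\]
for simple $f_j$. By uniform approximation, it holds for all $f_j\in L^\infty$. Thus $\Psi(T_f)(t)=m_t(f)$ extends to a well-defined $*$-homomorphism $\Psi:\mathbf T\to C[0,1]$. It is onto because $\Psi(T_{\chi_K})(t)=t$.

The map $\Psi$ vanishes on $\mathbf Q$, but it sends the semicommutator $T_{\chi_K}-T_{\chi_K}^2$ to $t-t^2$. Hence $\mathbf Q\ne\mathbf S$.\qed

\section{Commutators of analytic Toeplitz operators}

In this section $D$ is a product of balls and $\dim D\ge2$. Let $k_z$ be the normalized reproducing kernel of $H^2$ at $z\in D$, and put $\widetilde F(z)=\int F|k_z|^2d\sigma$. The measures $|k_z|^2\sigma$ converge weakly to the point mass at $x$ as $z\to x\in X$. Also, $\widetilde F(r\,\cdot)\to F$ in $L^2$ as $r\uparrow1$.

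Choose a Borel set $B\subset\R$ such that $B$ and its complement have positive measure in every interval. For two distinct coordinates $x_1,x_2$, put
\[
Y=\{x\in X:\operatorname{Re}(x_1\bar x_2)\in B\}.
\]
This set is invariant under $x\mapsto\lambda x$, $|\lambda|=1$. The function $\operatorname{Re}(x_1\bar x_2)$ is real analytic and nonconstant on the connected manifold $X$. Hence $Y$ and $X\setminus Y$ have positive measure in every nonempty open set.

The next lemma rests on the lower semicontinuity of norms of slice functions, as do the nonapproximation results in \cite{Range,RudinCBMS}.

\begin{lemma}\label{point}
For $g_1,\dots,g_k\in H^\infty$ and $\eta>0$, there is $z\in D$ with
\[
\widetilde{\chi_Y}(z)=\tfrac12,\qquad\sum_i\|(g_i-g_i(z))k_z\|_2^2<6\eta.
\]
\end{lemma}

\begin{proof}
Let $g_i=\sum_jg_{ij}$ be the homogeneous expansions, and put $s_n=\sum_i\sum_{j\le n}|g_{ij}|^2$ on $X$. Parseval's identity on slices shows that $s^*=\sup_{n,x}s_n(x)$ is finite. Choose $n$ and $x_0$ with $s_n(x_0)>s^*-\eta$, and put $p_i=\sum_{j\le n}g_{ij}$. With $d\lambda$ denoting normalized arc length, the bounded function
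\[
F(x)=\sum_i\int_{|\lambda|=1}|(g_i-p_i)(\lambda x)|^2d\lambda
\]
satisfies $F\le s^*-s_n$ almost everywhere. So $F<\eta$ almost everywhere near $x_0$.

There is therefore a Euclidean ball $O$ about $x_0$ such that every $z\in O\cap D$ satisfies
\[
\widetilde F(z)<2\eta,\qquad
\sum_i\|(p_i-p_i(\lambda z))k_{\lambda z}\|_2^2<\eta\quad\text{for all }|\lambda|=1.
\]
On the convex set $O\cap D$, the continuous function $\widetilde{\chi_Y}$ takes values arbitrarily close to $0$ and to $1$. Choose $z$ in this set with $\widetilde{\chi_Y}(z)=1/2$. Then $\widetilde{\chi_Y}(\lambda z)=1/2$ for all $|\lambda|=1$.

The mean over $\lambda$ of $\sum_i\|(g_i-p_i)k_{\lambda z}\|_2^2$ is $\widetilde F(z)$. For some $\lambda$, we thus have
\[
\sum_i\|(g_i-p_i(\lambda z))k_{\lambda z}\|_2^2<6\eta.
\]
Replacing $p_i(\lambda z)$ by the mean value $\widetilde{g_i}(\lambda z)=g_i(\lambda z)$ does not increase this sum. The point $\lambda z$ has the required properties.
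\end{proof}

We now test on these kernels, using the fact that their concentration survives products of Toeplitz operators. Tests of this kind were used on the circle by Engli\v s \cite{Englis} and, with Fej\'er kernels, by Sang \cite[Section 4]{Sang}.

\subsection{Proof of Theorem \ref{thm:main3}}
If $D$ is not a product of balls, Theorem \ref{thm:main1} gives $\mathbf A\subset\mathbf Q\subsetneq\mathbf S$. So let $D$ be a product of balls. Lemma \ref{point} provides a net of points $z$ with $\widetilde{\chi_Y}(z)=1/2$ and $\|(g-g(z))k_z\|_2\to0$ for every $g\in H^\infty$.

Let $\phi_z$ be the involutive automorphism of $D$ exchanging $0$ and $z$. The operator $\Lambda_z\xi=(\xi\circ\phi_z)k_z$ is unitary on $L^2$, commutes with $P$, and satisfies $M_f\Lambda_z=\Lambda_zM_{f\circ\phi_z}$. For $W=T_{f_1}\cdots T_{f_s}$, we thus have
\[
Wk_z=\Lambda_z\xi_z,\qquad \xi_z=T_{f_1\circ\phi_z}\cdots T_{f_s\circ\phi_z}1.
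\]
Since $P$ is bounded on $L^4$, $\sup_z\|\xi_z\|_4<\infty$. The functions $g\circ\phi_z-g(z)$ are uniformly bounded and tend to zero in $L^2$, hence in $L^4$. Therefore
\[
\|H_{\bar g}Wk_z\|_2\le\|(g-g(z))Wk_z\|_2\le\|g\circ\phi_z-g(z)\|_4\,\|\xi_z\|_4\longrightarrow0.
\]
The operators $A\in\mathbf T$ with $\|AWk_z\|_2\to0$ for all such products $W$ form a closed ideal. It contains each $[T_g^*,T_g]=H_{\bar g}^*H_{\bar g}$. Consequently $\|Ak_z\|_2\to0$ for every $A\in\mathbf A$.

On the other hand, $h=\chi_Y\circ\phi_z-1/2$ is real, has mean zero, and satisfies $|h|=1/2$. The functions $Ph$ and $\overline{Ph}$ are its projections onto the orthogonal subspaces $H^2\ominus\mathbb C$ and $\overline{H^2\ominus\mathbb C}$, where the bar denotes complex conjugation. Thus $\|Ph\|_2^2\le\|h\|_2^2/2$, and
\[
\langle H_{\chi_Y}^*H_{\chi_Y}k_z,k_z\rangle=\|(I-P)h\|_2^2\ge\tfrac18.
\]
So $H_{\chi_Y}^*H_{\chi_Y}\in\mathbf S\setminus\mathbf A$. For the disc, $\mathbf M=\mathbf S$ by the Douglas--Rudin theorem.\qed

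\section{AI disclosure}
The arguments and text of this paper were produced by an AI system and have not been independently refereed.

\begin{thebibliography}{99}

\bibitem{Aleksandrov} A. B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem{Axler} S. Axler, \emph{Factorization of $L^\infty$ functions}, Ann. of Math. \textbf{106} (1977), 567--572.

\bibitem{BB} D. B\'ekoll\'e and A. Bonami, \emph{Estimates for the Bergman and Szeg\H o projections in two symmetric domains of $\mathbb C^n$}, Colloq. Math. \textbf{68} (1995), 81--100.

\bibitem{Coburn} L. A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ. Math. J. \textbf{23} (1973), 433--439.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

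\bibitem{DJ} A. M. Davie and N. P. Jewell, \emph{Toeplitz operators in several complex variables}, J. Funct. Anal. \textbf{26} (1977), 356--368.

\bibitem{Douglas} R. G. Douglas, \emph{Banach Algebra Techniques in Operator Theory}, 2nd ed., Springer, 1998.

\bibitem{DR} R. G. Douglas and W. Rudin, \emph{Approximation by inner functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem{Englis} M. Engli\v s, \emph{Toeplitz operators and the Berezin transform on $H^2$}, Linear Algebra Appl. \textbf{223/224} (1995), 171--204.

\bibitem{Falconer} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Fefferman} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. \textbf{94} (1971), 330--336.

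\bibitem{GK} I. Gohberg and N. Krupnik, \emph{On the algebra generated by Toeplitz matrices}, Funct. Anal. Appl. \textbf{3} (1969), 119--127.

\bibitem{JM} M. Javed and A. Maji, \emph{Toeplitz algebra and symbol map via Berezin transform on $H^2(\mathbb D^n)$}, arXiv:2405.10967.

\bibitem{Koranyi} A. Kor\'anyi, \emph{The Poisson integral for generalized half-planes and bounded symmetric domains}, Ann. of Math. \textbf{82} (1965), 332--350.

\bibitem{KS} A. Kor\'anyi and E. M. Stein, \emph{$H^2$ spaces of generalized half-planes}, Studia Math. \textbf{44} (1972), 379--388.

\bibitem{Le} T. Le, \emph{On the commutator ideal of the Toeplitz algebra on the Bergman space of the unit ball in $\mathbb C^n$}, J. Operator Theory \textbf{60} (2008), 149--163.

\bibitem{Low} E. L\o w, \emph{A construction of inner functions on the unit ball in $\mathbb C^p$}, Invent. Math. \textbf{67} (1982), 223--229.

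\bibitem{OV} R. D. Ogden and S. V\'agi, \emph{Harmonic analysis of a nilpotent group and function theory on Siegel domains of type II}, Adv. Math. \textbf{33} (1979), 31--92.

\bibitem{Prunaru} B. Prunaru, \emph{Some exact sequences for Toeplitz algebras of spherical isometries}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3621--3630; section numbers refer to arXiv:math/0511340.

\bibitem{Range} R. M. Range, \emph{A small boundary for $H^\infty$ on the polydisc}, Proc. Amer. Math. Soc. \textbf{32} (1972), 253--255.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{RudinBall} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\bibitem{RudinCBMS} W. Rudin, \emph{New Constructions of Functions Holomorphic in the Unit Ball of $\mathbb C^n$}, CBMS Regional Conf. Ser. in Math. 63, Amer. Math. Soc., 1986.

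\bibitem{Sang} Y. Sang, \emph{The Ces\`aro operator, Rhaly operators, and the Toeplitz algebra}, arXiv:2608.25740.

\bibitem{Satake} I. Satake, \emph{Algebraic Structures of Symmetric Domains}, Iwanami Shoten and Princeton University Press, 1980.

\bibitem{Suarez} D. Su\'arez, \emph{The Toeplitz algebra on the Bergman space coincides with its commutator ideal}, J. Operator Theory \textbf{51} (2004), 105--114.

\bibitem{Upmeier} H. Upmeier, \emph{Toeplitz $C^*$-algebras on bounded symmetric domains}, Ann. of Math. \textbf{119} (1984), 549--576.

\end{thebibliography}

\end{document}
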